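\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[$T$-Koszul duality as a tilting equivalence]{On $T$-Koszul duality as a tilting equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem*{defin2}{Definition}

\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\operatorname{\mathsf{K}}}
\newcommand{\cK}{\operatorname{\mathsf{cK}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\cgr}{\operatorname{\mathsf{cgr}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\Gr}{\operatorname{\mathsf{Gr}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
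\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\gsh}[1]{\langle #1 \rangle}
\newcommand{\osh}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\begin{abstract}
We give a short proof of Madsen's Koszul duality theorems for graded algebras whose degree zero part has finite global dimension. The module $T$ behaves as a compact object on complexes with bounded above internal grading, so the usual proof of a tilting equivalence applies. The duality theorems are read off from this one equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

Green, Reiten, and Solberg \cite{GRS} introduced $T$-Koszul algebras in order to treat Koszul duality and tilting within one theory. Madsen \cite{Ext} recast their notion in terms of derived categories. A graded self-orthogonal $\L$-module $T$ with extension algebra $\G$ determines adjoint functors $F$ and $G$ between the derived categories of graded $\G$- and $\L$-modules, and Koszulity means that the counit $\phi \colon FG \to \id$ is invertible at the injective cogenerator $D\L$. In \cite{Mad} he found a more elementary condition.

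\begin{defin2}[\ref{def}]
A graded algebra $\L$ with $\gldim \L_0<\infty$ is \emph{$T$-Koszul} if $T$ is a tilting $\L_0$-module and $\Ext^i_{\Gr\L}(T,T\gsh j)=0$ for $i\neq j$.
\end{defin2}

The main result of \cite{Mad} is that the two definitions agree and that Koszul duality holds for these algebras \cite[Theorems 4.1.5, 4.2.1 and 4.3.1]{Mad}. We give a short proof of all of this. Write $\D_-(\L)$ for the complexes whose cohomology is bounded above in the \emph{internal} grading, and $\D_+(\G)$ for those whose cohomology is bounded below in it.

\begin{thm2}[\ref{main}, \ref{algebras}, \ref{modules}]
Let $\gldim\L_0<\infty$ and let $T$ be graded self-orthogonal. Then $T$ is a tilting $\L_0$-module if and only if $\phi_{D\L}$ is invertible. In that case $G \colon \D_-(\L)\to\D_+(\G)$ is an equivalence, the algebra $\G$ is $DT$-Koszul with Koszul dual $\L$, and $G$ identifies the $T$-coKoszul $\L$-modules with the $T$-Koszul $\G$-modules.
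\end{thm2}

The difficulty is that $T$ need not be compact in the derived category. The proof in \cite{Mad} meets it by studying the counit on the truncations of a coKoszul module, one degree at a time \cite[Proposition 4.1.4]{Mad}. A parallel study of the unit is needed for the duality of modules, and the converse implication goes through a computation of Tor groups and the theory of Wakamatsu tilting modules. We need none of these steps. We observe instead that $T$ \emph{is} compact when tested against complexes with a common upper bound on their internal degrees (Lemma \ref{compact}). It follows formally that $F$ is fully faithful on $\D_+(\G)$, whether or not $T$ is tilting. What remains is whether the shifts of $T$ generate, and this is decided in degree zero.

The formal argument is the d\'evissage used by Rickard \cite{Ric} and Keller \cite[4.2]{Kel}. Its application to classical Koszul duality is well known when the simple modules are compact; see \cite[section 10]{Kel} and \cite[Theorem 2.6]{DM}. For semi-simple $\L_0$, related equivalences of half-bounded derived categories are in \cite[Theorem 2.12.1]{BGS} and \cite{MOS}. The equivalence $\D_-(\L)\simeq\D_+(\G)$ does not appear in \cite{Mad}. The functors themselves, the computation of the double dual from $G(D\L)\simeq DT$, and the idea behind Lemma \ref{finite} are Madsen's. Haugland and Sand\o y \cite{HS} have adapted his arguments to higher Koszul algebras. No result of \cite{Ext} or \cite{Mad} is used in our proofs.

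Section 1 fixes notation and recalls the tilting theory we need. In section 2 we describe the functors and prove that $F$ is fully faithful on $\D_+(\G)$. Section 3 contains the proof of the theorem. In section 4 we recover the application to quasi-hereditary algebras from \cite{Mad}.

\section{Preliminaries on gradings and tilting}

\subsection{Bounds on degrees}

Let $k$ be a field. A \emph{graded algebra} is a $k$-algebra $\L=\bigoplus_{i\geq0}\L_i$ with finite dimensional components. Modules are left modules, and $\L_0$-modules are viewed as graded $\L$-modules in degree $0$. A graded module is \emph{locally finite} if its components are finite dimensional. The graded shift is given by $M\gsh j_i=M_{i-j}$ and the graded dual by $(DM)_i=\Hom_k(M_{-i},k)$. We write $\Gr\L$ for the category of graded modules, $\gr\L$ for the finitely generated ones, and $\cgr\L$ for the finitely cogenerated ones, that is, the duals of finitely generated graded right modules. Unless qualified, ``degree'' and ``bounded above/below'' refer to the internal grading.

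Suppose $X$ and $M$ are locally finite, $X$ is bounded below, and $M$ is bounded above. Then $\Hom_{\Gr\L}(X,M)$ is finite dimensional. Since $X$ has a resolution by locally finite projective modules that are bounded below,
\begin{equation}\label{fd}
\dim_k\Ext^i_{\Gr\L}(X,M)<\infty \quad\text{for all } i.
\end{equation}

Let $\D(\L)$ be the unbounded derived category of $\Gr\L$. An unadorned $\Hom$ is taken in a derived category. For every complex $M$ we have
\begin{equation}\label{rep}
\Hom(\L\gsh l,M[i])\simeq H^i(M)_l,\qquad \Hom(M[i],D\L\gsh l)\simeq D(H^i(M)_l).
\end{equation}
The smallest triangulated subcategory containing a set $\mathcal S$ and closed under summands is denoted by $\thick\mathcal S$. If we also close under coproducts, we get the localizing subcategory $\Loc\mathcal S$. The complexes with cohomology in degrees $\geq n$, respectively $\leq n$, form localizing subcategories $\D_{\geq n}(\L)$ and $\D_{\leq n}(\L)$. Put
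$$\D_+(\L)=\bigcup_n\D_{\geq n}(\L),\qquad \D_-(\L)=\bigcup_n\D_{\leq n}(\L).$$

\begin{lem}\label{degree}
\begin{itemize}
\item[(a)] $\D_{\geq n}(\L)=\Loc\{\L\gsh l\mid l\geq n\}$.
\item[(b)] $\Hom(X,M)=0$ for $X\in\D_{\geq n+1}(\L)$ and $M\in\D_{\leq n}(\L)$.
\end{itemize}
\end{lem}

\begin{proof}
A complex $X\in\D_{\geq n}(\L)$ is quasi-isomorphic to its subcomplex $X_{\geq n}$. The bar resolution of $X_{\geq n}$ is semi-free on generators of degrees $\geq n$. This gives (a), and (b) follows from (a) and \eqref{rep}.
\end{proof}

\subsection{Tilting modules}\label{tilt}

Let $A$ be a finite dimensional algebra with $\gldim A<\infty$, and let $T$ be a finitely generated module with $\Ext^i_A(T,T)=0$ for $i>0$. Then $T$ is \emph{tilting} if $A$ has a finite coresolution by modules in $\add T$, and \emph{cotilting} if $DA$ has a finite resolution by such modules. We use the following classical fact \cite{Miy}, \cite[chapter III]{Hap}: if $T$ is tilting, then $B=[\End_A(T)]^{\op}$ has finite global dimension and $DT$ is a cotilting $B$-module. We also need a standard criterion.

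\begin{lem}\label{criterion}
If $DA\in\Loc T$ in the derived category of $\Mod A$, then $T$ is tilting. In particular, cotilting $A$-modules are tilting.
\end{lem}

\begin{proof}
Since $A$ has finite injective dimension, $A\in\Loc T$. A compact object in the localizing subcategory generated by a compact object $T$ lies in $\thick T$ \cite[Lemma 2.2]{Nee}, so $A\in\thick T$. As $T$ has no self-extensions, $\thick T$ is the bounded homotopy category of $\add T$ \cite[III.2.1]{Hap}. Thus $A\simeq T^\bullet$ for a bounded complex $T^\bullet$ over $\add T$. Suppose its first term is $T^{-m}$ with $m>0$. The projection $T^\bullet\to T^{-m}[m]$ is null-homotopic because $A$ is projective. So the first differential is a split monomorphism, and $T^{-m}$ can be cancelled. Repeating this, we reach a coresolution of $A$.
\end{proof}

\section{Functors attached to a graded self-orthogonal module}

Let $\sigma=\gsh{-1}[-1]$, an automorphism of the derived category of any graded algebra. For a graded module $M$ and a $\L_0$-module $T$ we have
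$$\Hom(\sigma^jT,M[i])=\Ext^{i+j}_{\Gr\L}(T\gsh{-j},M).$$

\subsection{The extension algebra}\label{extalg}

\begin{defin}
A finite dimensional $\L_0$-module $T$ is \emph{graded self-orthogonal} if $\Ext^i_{\Gr\L}(T,T\gsh j)=0$ for $i\neq j$. Equivalently, $\Hom(\sigma^jT,T[i])=0$ for all $j$ and all $i\neq0$.
\end{defin}

Fix such a module $T$. For $M\in\D(\L)$ put
$$E(M)=\bigoplus_{j\in\Z}\Hom(\sigma^jT,M),\qquad \G=E(T).$$
For $\gamma\in\G$ and $m\in E(M)_j$, define $\gamma m=m\circ\sigma^j(\gamma)$. This makes $E(M)$ a graded module over the \emph{extension algebra} $\G=[\bigoplus_{j\geq0}\Ext^j_{\Gr\L}(T,T\gsh j)]^{\op}$. The components of $\G$ are finite dimensional by \eqref{fd}.

Let $P$ be a graded projective resolution of $T$ concentrated in degrees $\geq0$. Its degree zero part $P_0$ is a projective resolution over $\L_0$. Since $T$ lives in degree $0$,
$$\Hom_{\Gr\L}(P,T)=\Hom_{\L_0}(P_0,T),\qquad \Hom_\L(P,T)=\prod_j\Hom_{\Gr\L}(P,T\gsh j).$$
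The first equality gives $\Ext^i_{\L_0}(T,T)=0$ for $i>0$. The second shows that the algebra map given by forgetting the grading is an isomorphism
\begin{equation}\label{ungraded}
\G\cong[\bigoplus_{j\geq0}\Ext^j_\L(T,T)]^{\op}.
\end{equation}

\subsection{The adjoint pair}

The functors $F=F_T$ and $G=G_T$ in the statement of the theorem are defined in \cite[3.2]{Mad} by Keller's construction \cite[7.3, 9.1]{Kel}, which we recall. It rests on two general facts \cite[6.1, 6.2]{Kel}: the derived Hom functor of a DG bimodule has the derived tensor product as a left adjoint, and restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories. Both hold in the presence of an extra grading.

Let $B=\bigoplus_j\Hom^\bullet_{\Gr\L}(\sigma^jP,P)$, a DG algebra with extra grading $j$ and product defined as for $\G$, with the Koszul sign. The functor $M\mapsto\bigoplus_j\Hom^\bullet_{\Gr\L}(\sigma^jP,M)$ goes from $\D(\L)$ to the derived category of graded DG $B$-modules. By self-orthogonality, the maps $B\leftarrow\tau_{\leq0}B\to H^0(B)=\G$ are quasi-isomorphisms. They identify the latter category with $\D(\G)$, compatibly with cohomology and with $\gsh1$. The result is a triangulated functor $G \colon \D(\L)\to\D(\G)$ with a left adjoint $F$ and natural isomorphisms
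\begin{equation}\label{G}
H^0G\simeq E,\qquad G\sigma\simeq\gsh1G.
\end{equation}
\emph{We use nothing else about $F$ and $G$.} Denote the unit by $\eta$ and the counit by $\phi$. From \eqref{G} we get
\begin{equation}\label{coh}
H^i(GM)_j\simeq\Hom(\sigma^jT,M[i]).
\end{equation}

\begin{lem}\label{values}
\begin{itemize}
\item[(a)] $F(\G\gsh j)\simeq\sigma^jT$, and $\eta_{\G\gsh j}$ is invertible.
\item[(b)] $G(D\L)\simeq DT$, a $\G$-module concentrated in degree $0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\Hom(\G\gsh j,GM)\simeq E(M)_j=\Hom(\sigma^jT,M)$, naturally in $M$. Hence $F(\G\gsh j)\simeq\sigma^jT$, and the unit sends $1$ to $\id\in E(\sigma^jT)_j$. The module $E(\sigma^jT)$ is free on this element, and $H^i(G\sigma^jT)=0$ for $i\neq0$ by self-orthogonality.

(b) By \eqref{rep}, the space $\Hom(\sigma^jT,D\L[i])$ is $DT$ for $i=j=0$ and is zero otherwise.
\end{proof}

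\subsection{Compactness}

The next lemma is the key step.

\begin{lem}\label{compact}
Suppose $\gldim\L_0<\infty$, and let $n\in\Z$. If $X$ is a locally finite graded module that is bounded below, then $\Hom(X,-)$ preserves coproducts of objects of $\D_{\leq n}(\L)$.
\end{lem}

\begin{proof}
The objects $X\in\D(\L)$ with this property form a thick subcategory $\mathcal C$. It contains every $\L\gsh l$ by \eqref{rep}. We show by descending induction on $l$ that it contains every locally finite module $X$ concentrated in degrees $\geq l$. For $l>n$ this follows from Lemma \ref{degree}(b). For the induction step, consider the exact sequences
$$0\to\L_{>0}\gsh l\to\L\gsh l\to\L_0\gsh l\to0,\qquad 0\to X_{>l}\to X\to X_l\to0.$$
Their left hand terms are in $\mathcal C$ by induction. The first sequence gives $\L_0\gsh l\in\mathcal C$. As $X_l$ has a finite projective resolution over $\L_0$, it also lies in $\mathcal C$. The second sequence now gives $X\in\mathcal C$.
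\end{proof}

\begin{prop}\label{unit}
Suppose $\gldim\L_0<\infty$, and let $n\in\Z$.
\begin{itemize}
\item[(a)] $F$ maps $\D_{\geq n}(\G)$ into $\Loc\{\sigma^jT\mid j\geq n\}\subseteq\D_{\leq-n}(\L)$, and $G$ maps $\D_{\leq-n}(\L)$ into $\D_{\geq n}(\G)$.
\item[(b)] $\eta_N$ is invertible for every $N\in\D_{\geq n}(\G)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The left adjoint $F$ preserves coproducts, so the first claim follows from Lemmas \ref{degree}(a) and \ref{values}(a). The second follows from \eqref{coh} and Lemma \ref{degree}(b), since $\sigma^jT$ lives in degree $-j$.

(b) By \eqref{coh} and Lemma \ref{compact}, the functor $G$ preserves coproducts in $\D_{\leq-n}(\L)$. Hence the objects $N\in\D_{\geq n}(\G)$ with $\eta_N$ invertible form a localizing subcategory. It contains $\G\gsh j$ for all $j\geq n$, so it is all of $\D_{\geq n}(\G)$.
\end{proof}

\section{Duality for $T$-Koszul algebras}

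\subsection{The two definitions}

\begin{defin}[{\cite[Definition 4.1.1]{Mad}}]\label{def}
A graded algebra $\L$ with $\gldim\L_0<\infty$ is \emph{$T$-Koszul} if $T$ is a tilting $\L_0$-module and is graded self-orthogonal.
\end{defin}

In \cite{Mad} both $\L_0$ and $T$ are taken to be basic. We do not need this assumption.

\begin{thm}\label{main}
Let $\gldim\L_0<\infty$, and let $T$ be graded self-orthogonal. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is a tilting $\L_0$-module.
\item[(ii)] $\phi_{D\L} \colon FG(D\L)\to D\L$ is invertible.
\item[(iii)] $\phi_M$ is invertible for every $M\in\D_-(\L)$.
\end{itemize}
When they hold, $G \colon \D_-(\L)\to\D_+(\G)$ is an equivalence with quasi-inverse $F$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). Let $Z$ be the cone of $\phi_M$. By Proposition \ref{unit}, we have $Z\in\D_-(\L)$ and $\eta_{GM}$ is invertible. Since $G(\phi_M)\circ\eta_{GM}=\id$, it follows that $GZ=0$. By \eqref{coh} this means that $\Hom(T\gsh l,Z[i])=0$ for all $l$ and $i$. The same then holds with $\L_0\in\thick T$ in place of $T$. If $Z\neq0$, let $l$ be the highest degree in which $Z$ has cohomology. Lemma \ref{degree}(b), applied to $\L_{>0}\gsh l$, gives
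$$H^i(Z)_l\simeq\Hom(\L\gsh l,Z[i])\simeq\Hom(\L_0\gsh l,Z[i])=0$$
for all $i$, a contradiction.

(iii)$\Rightarrow$(ii). The module $D\L$ lives in degrees $\leq0$.

(ii)$\Rightarrow$(i). We have $D\L\simeq F(DT)\in\Loc\{\sigma^jT\mid j\geq0\}$ by Proposition \ref{unit}(a). Taking degree zero parts is exact, preserves coproducts, and kills $\sigma^jT$ for $j>0$. So $D(\L_0)\in\Loc T$ in the derived category of $\Mod\L_0$, and Lemma \ref{criterion} applies.

The last assertion is (iii) together with Proposition \ref{unit}.
\end{proof}

\subsection{The dual algebra}

\begin{thm}\label{algebras}
Suppose $\L$ is $T$-Koszul.
\begin{itemize}
\item[(a)] $\gldim\G_0<\infty$, and $\G$ is $DT$-Koszul.
\item[(b)] As graded algebras,
$$\L\cong[\bigoplus_{j\geq0}\Ext^j_{\Gr\G}(DT,DT\gsh j)]^{\op}\cong[\bigoplus_{j\geq0}\Ext^j_\G(DT,DT)]^{\op}.$$
\end{itemize}
\end{thm}

\begin{proof}
Since $\G_0=[\End_{\L_0}(T)]^{\op}$, subsection \ref{tilt} shows that $\gldim\G_0<\infty$ and that $DT$ is a cotilting, hence tilting, $\G_0$-module.

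By \eqref{G} there is a natural isomorphism $G\gsh1\simeq\sigma G$. Iterating it gives $G(D\L\gsh j)\simeq\sigma^jDT$. As $G$ is fully faithful on $\D_-(\L)$, we obtain
$$\Hom(D\L\gsh j,D\L[i])\simeq\Hom(\sigma^jDT,DT[i])$$
for all $i,j\in\Z$. The left side vanishes for $i\neq0$, which proves (a).

For $i=0$ the left side is $\L_j$, with $\lambda$ corresponding to the right multiplication $\rho_\lambda$ on $D\L$. For $\mu\in\L_j$ we have $\rho_{\lambda\mu}=\rho_\mu\circ\rho_\lambda\gsh j$. By naturality of $G\gsh1\simeq\sigma G$, this rule is carried to the product in the extension algebra of $DT$, as defined in subsection \ref{extalg}. This gives the first isomorphism in (b). The second is \eqref{ungraded} for the pair $(\G,DT)$.
\end{proof}

\subsection{The dual modules}

Let $\L$ be $T$-Koszul. The categories of \emph{$T$-coKoszul $\L$-modules} and \emph{$T$-Koszul $\G$-modules} are
\begin{align*}
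\cK_T(\L)&=\{M\in\cgr\L\mid\Ext^i_{\Gr\L}(T\gsh{-j},M)=0\text{ for }i\neq j\},\\
\K_T(\G)&=\{N\in\gr\G\mid\Ext^i_{\Gr\G}(N,DT\gsh j)=0\text{ for }i\neq j\}.
\end{align*}

\begin{lem}\label{finite}
These categories do not change if ``$M\in\cgr\L$'' is weakened to ``$M$ is locally finite and bounded above'', and ``$N\in\gr\G$'' is weakened to ``$N$ is locally finite and bounded below''.
\end{lem}

\begin{proof}
Let $N$ satisfy the weakened conditions. The objects $Y$ such that $\Hom(N,Y\gsh j[i])=0$ for all sufficiently large $|i-j|$ form a thick subcategory. It contains $DT$, and hence $D(\G_0)$. So $\Hom(N,D(\G_0)\gsh j)$, which is dual to $(N/\G_{>0}N)_j$, vanishes for almost all $j$. By the graded Nakayama lemma, $N$ is finitely generated.

In the same way, $\L_0\in\thick T$ implies that $\Hom(\L_0\gsh{-j},M)$ vanishes for almost all $j$. This space is dual to $(DM/(DM)\L_{>0})_j$, so $DM$ is finitely generated.
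\end{proof}

\begin{thm}\label{modules}
The functor $G$ restricts to an equivalence $\cK_T(\L)\to\K_T(\G)$, given by $M\mapsto\bigoplus_{j\geq0}\Ext^j_{\Gr\L}(T\gsh{-j},M)$.
\end{thm}

\begin{proof}
Let $M\in\D_-(\L)$ and $N\in\D_+(\G)$ correspond under Theorem \ref{main}. By \eqref{coh}, \eqref{rep} and $G(D\L\gsh{-j})\simeq DT\gsh j[j]$, we have
\begin{align*}
H^i(N)_j&\simeq\Hom(T\gsh{-j},M[j+i]),\\
D(H^i(M)_{-j})&\simeq\Hom(N,DT\gsh j[j-i]).
\end{align*}
Suppose $M\in\cK_T(\L)$. The first formula shows that $N$ is the module $E(M)$, which is locally finite by \eqref{fd}. The second shows that $N$ satisfies the vanishing condition defining $\K_T(\G)$. So $N\in\K_T(\G)$ by Lemma \ref{finite}.

Conversely, suppose $N\in\K_T(\G)$. The second formula and \eqref{fd} show that $M$ is a locally finite module, and the first gives the vanishing condition defining $\cK_T(\L)$. So $M\in\cK_T(\L)$ by Lemma \ref{finite}.
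\end{proof}

This completes the proof of the theorem in the introduction. The bounded equivalences of \cite[4.3]{Mad} are further restrictions of the same equivalence. Let $\mathcal F(T)$ consist of the graded modules with a finite filtration by graded shifts of summands of $T$. Let $\mathcal L^b(\G)$ consist of the bounded complexes $L$ with $L^{-j}\in\add\G\gsh j$ for all $j$. There are no non-zero homotopies between such complexes, so $\mathcal L^b(\G)$ is a full subcategory of $\D(\G)$.

\begin{cor}\label{bounded}
\begin{itemize}
\item[(a)] $G$ identifies the complexes having finite dimensional total cohomology with the perfect complexes over $\G$. If $\L$ is finite dimensional of finite global dimension, this is an equivalence $\D^b(\gr\L)\to\D^b(\gr\G)$.
\item[(b)] $G$ restricts to an equivalence $\mathcal F(T)\to\mathcal L^b(\G)$.
\end{itemize}
\end{cor}

\begin{proof}
We have $G(T\gsh{-j})\simeq\G\gsh j[j]$.

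(a) Every finite dimensional $\L_0$-module lies in $\thick\L_0=\thick T$. So the two categories are $\thick\{T\gsh j\mid j\in\Z\}$ and $\thick\{\G\gsh j\mid j\in\Z\}$. Under the extra hypotheses, $\G$ is finite dimensional and $DT\simeq G(D\L)$ is perfect. Since $DT$ is a tilting $\G_0$-module, all finite dimensional graded $\G$-modules are then perfect.

(b) The category $\mathcal F(T)$ is the extension closure in $\D(\L)$ of the categories $\add T\gsh{-j}$. An object of $\mathcal L^b(\G)$ is an iterated extension of its terms, and the cone of a chain map $L[-1]\to L'$ with $L,L'\in\mathcal L^b(\G)$ is again in $\mathcal L^b(\G)$. So $\mathcal L^b(\G)$ is the extension closure of the categories $\add\G\gsh j[j]$.
\end{proof}

\section{Quasi-hereditary algebras}

For completeness we derive the application in \cite[section 5]{Mad}. The regrading is Madsen's, and the proof is a condensed form of his. The induction on heights is adapted from \cite[Proposition 3.1]{DM}. A version for standard Koszul algebras is given in \cite{Qh}.

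\subsection{The setting}

Let $\L=\bigoplus_l\L_{(l)}$ be a finite dimensional graded algebra, generated in degree $1$ over $\L_{(0)}=ke_1\times\dots\times ke_r$, and quasi-hereditary for the order $1<\dots<r$. Write $\osh l$ for the shift in this grading. Let $S_j$, $\Delta_j$, $\nabla_j$ and $\Theta_j$ be the simple, standard, costandard and indecomposable tilting modules. They are graded so that $S_j$ lives in degree $0$ and the maps $\Delta_j\twoheadrightarrow S_j\hookrightarrow\nabla_j$ and $\Delta_j\hookrightarrow\Theta_j\twoheadrightarrow\nabla_j$ preserve degrees. Put $\Delta=\bigoplus_j\Delta_j$.

We recall some standard facts \cite{Rin}, \cite[2.5]{DM}. The algebra $\L$ has finite global dimension. The group $\Ext^u_{\Gr\L}(\Delta_i,\nabla_j\osh l)$ vanishes unless $i=j$ and $u=l=0$. Each $\Theta_j$ has a costandard filtration, and $\Delta_j$ has a finite minimal tilting coresolution, which begins with $\Theta_j$.

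Assume that $\gr\L$ has a duality which fixes each $S_j$ and reverses shifts. It exchanges $\Delta_j$ with $\nabla_j$ and fixes $\Theta_j$. Assume also that $h \colon \{1,\dots,r\}\to\Z_{\geq0}$ satisfies the following conditions.
\begin{itemize}
\item[(H1)] If $e_i(\Delta_j)_{(l)}\neq0$, then $h(i)=h(j)-l$.
\item[(H2)] The $u$th term of the minimal tilting coresolution of $\Delta_j$ is a sum of modules $\Theta_i\osh{-u}$ with $h(i)=h(j)-u$.
\end{itemize}
The \emph{$\Delta$-grading} places $e_i\L_{(l)}e_j$ in degree $(l+h(i)-h(j))/2$.

\subsection{Koszulity for the $\Delta$-grading}

\begin{thm}[{\cite[Theorem 5.3.1]{Mad}}]\label{qh}
The $\Delta$-grading takes values in $\Z_{\geq0}$. With this grading, $\L_0\simeq\Delta$ and $\L$ is $\Delta$-Koszul.
\end{thm}

\begin{proof}
Suppose $e_i\L_{(1)}e_j\neq0$. If $i\leq j$, this space survives in $\Delta_j$, so (H1) gives $h(i)=h(j)-1$; in particular $i\neq j$. If $i>j$, then $e_j\L_{(1)}e_i\neq0$ by the duality, so $h(i)=h(j)+1$. Thus $e_i\L_{(1)}e_j$ has $\Delta$-degree $0$ if $i<j$, and $1$ if $i>j$. It follows that the grading takes values in $\Z_{\geq0}$ and that $\L_0$ is triangular with diagonal $k^{\times r}$. So $\gldim\L_0<\infty$ and $\L_0e_j$ is a quotient of $\Delta_j$. By (H1), $\Delta_j$ is also a quotient of $\L_0e_j$. Hence $\Delta\simeq\L_0$, which is a tilting $\L_0$-module.

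We check self-orthogonality in the original grading. For $X=\Delta,\nabla,\Theta$, put $X^\pm=\bigoplus_jX_j\osh{\pm h(j)}$. A $\Delta$-graded module $M$ becomes an ordinary graded module when $e_iM_d$ is placed in degree $2d-h(i)$. This identifies the category of $\Delta$-graded modules with a direct factor of the category of ordinary graded modules, and takes $\L_0\gsh v$ to $\Delta^-\osh{2v}$. We must therefore show that $\Ext^u_{\Gr\L}(\Delta^-,\Delta^-\osh{2v})=0$ for $u\neq v$.

By (H2), the coresolution of $\Delta_j\osh{h(j)}$ consists of $\Theta_j\osh{h(j)}$ followed by sums of modules $\Theta_i\osh{h(i)}$ with $h(i)<h(j)$. Induction on $h(j)$ gives $\Theta^+\in\thick\Delta^+$, and the duality gives $\Theta^-\in\thick\nabla^-$. Hence $\Hom(\Delta^-,\Theta^-\osh l)=0$ for $l\neq0$. By (H2) again, $\Delta^-\osh{2v}$ has a tilting coresolution with $u$th term in $\add\Theta^-\osh{2v-2u}$. Tilting modules are acyclic for $\Hom(\Delta^-,-)$, so this coresolution computes the Ext groups in question. They vanish for $u\neq v$.
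\end{proof}

Theorem \ref{algebras} and Corollary \ref{bounded} now give the following.

\begin{cor}
Let $\G=[\bigoplus_{i\geq0}\Ext^i_\L(\Delta,\Delta)]^{\op}$. Then
$$\L\cong[\bigoplus_{i\geq0}\Ext^i_\G(D\Delta,D\Delta)]^{\op}.$$
For the $\Ext$-gradings there is a triangulated equivalence $\D^b(\gr\L)\to\D^b(\gr\G)$ taking $\mathcal F(\Delta)$ onto $\mathcal L^b(\G)$. \qed
\end{cor}

As noted in \cite[5.3]{Mad}, multiplicity free blocks of the BGG category $\mathcal O$ satisfy these hypotheses by \cite[proof of Theorem 5.1]{DM}.

\end{document}
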